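\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\van}{\mathrm{van}}

\title{Shimura Families of Hypersurfaces with Abelian Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cubic fourfolds with an automorphism of order $7$ are parametrized, up to isogeny, by an open subset of a Hilbert modular surface. We ask when the smooth hypersurfaces of degree $d$ and dimension $n\ge 3$ invariant under a finite group $G$ are uniformized by their periods in this way. For abelian $G$ of order prime to $d-1$, we prove that a family with moduli can have this property only if $d\le 5$. The bound is sharp in every dimension. Outside eight pairs $(d,n)$ we classify these families completely: they are direct sums of a fixed form with plane cubics, cubic surfaces, binary quartics or binary quintics. Outside the same eight pairs, and for arbitrary $G$, we show that such a family has no nodal member whose nodes avoid the base locus.
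\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\emph{Notation}:
\begin{enumerate}
\item Throughout, $d\ge 3$, $N=n+2$ and $S=\CC[x_1,\dots,x_N]$. A form is \emph{smooth} if its only critical point is the origin.
\item The Jacobian ring of a smooth form $f$, in its own variables, is $R(f)=\bigoplus_k R(f)_k$.
\item For a finite group $G<\GL(N,\CC)$, the space of invariant forms of degree $d$ is $\calV_G$. We always assume that it contains a smooth form.
\item The \emph{level} is $\ell(d,n)=N-2\lceil N/d\rceil$. It is one less than the number of nonzero primitive Hodge numbers of a smooth hypersurface of degree $d$ and dimension $n$.
\end{enumerate}

\section{Introduction}

The moduli space of smooth cubic fourfolds is an open subset of a locally symmetric variety. Yu--Zheng \cite{YZ} proved the same for cubic fourfolds with a prescribed group action, and the possible groups are now known \cite{LZ,FWZ}. He--Li--Wang--Zheng \cite{HLWZ} studied the family
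\[
x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_5+x_5^2x_6+x_6^2x_1+ax_1x_3x_5+bx_2x_4x_6
\]
with an automorphism of order $7$. They showed that its period space is isogenous to a Hilbert modular surface for $\QQ(\sqrt{21})$.

For most $(d,n)$ the period domain is not Hermitian. A large symmetry group, however, cuts the cohomology into small pieces, and the periods of the invariant hypersurfaces may still fill an open subset of a Hermitian symmetric subdomain. We then call $\calV_G$ a \emph{Shimura family} (Definition \ref{def:shimura}). Such families exist in every dimension, as Viehweg--Zuo \cite{VZ} showed using iterated cyclic covers of binary quintics. It is natural to ask for all of them.

The corresponding question for curves belongs to the Coleman--Oort problem. Moonen \cite{Mo} answered it for cyclic covers of the line; see \cite{FGP,MO} for other groups. For Calabi--Yau families, Hermitian variations and obstructions to them are studied in \cite{FL,SXZ}. We know of no classification for hypersurfaces that is uniform in the degree and the dimension.

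For $n\ge3$ one has $\ell(d,n)\ge 3$ except for the eight pairs
\begin{equation}\label{eq:low}
(d,n)=(3,3),\ (3,4),\ (3,5),\ (3,6),\ (3,8),\ (4,3),\ (4,4),\ (5,4).
\end{equation}
Our main theorem, proved in \S\ref{sec:proof}, treats all other pairs.

\begin{thm}\label{thm:main}
Let $n\ge 3$, and suppose that $(d,n)$ is not in \eqref{eq:low}. Let $G<\GL(N,\CC)$ be a finite abelian group of order prime to $d-1$. Then $\calV_G$ is a Shimura family if and only if the following holds.

There are a $G$-stable decomposition $\CC^N=V_0\oplus V_1\oplus\dots\oplus V_e$ and a smooth invariant form $f_0$ on $V_0$ such that a general member of $\calV_G$ is equivalent, under the centralizer of $G$, to
\[
f_0+f_1+\dots+f_e .
\]
Here $V_0$ may be zero and $e$ may be zero. For $i\ge1$, the summand $f_i$ is an invariant form on $V_i$ of one of the following kinds:
\begin{enumerate}[(1)]
\item a plane cubic: $d=3$ and $\dim V_i=3$;
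\item a cubic surface: $d=3$ and $\dim V_i=4$;
\item a binary quartic: $d=4$ and $\dim V_i=2$;
\item a binary quintic: $d=5$ and $\dim V_i=2$.
\end{enumerate}
The symmetric domain is then a product of complex balls, one for each $f_i$ with $i\geq 1$. Their dimensions are at most $1,4,1,2$ in the four cases.
\end{thm}

The hypothesis on $G$ covers every linear automorphism of a hypersurface whose order is prime to $d-1$. Indeed, the lifts of its powers that fix the equation form a central extension of a cyclic group by $\mu_d$. For cubics, this includes all automorphisms of odd order. Since the pairs in \eqref{eq:low} have $d\le5$, we obtain a bound that does not depend on the dimension.

\begin{thm}\label{thm:degree}
Fix $n\ge3$. There is an abelian group $G$ of order prime to $d-1$ for which $\calV_G$ is a Shimura family with positive-dimensional moduli if and only if $d\le5$.
\end{thm}

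The obstruction behind these theorems does not require the group to be abelian. In its simplest form it needs no group at all.

\begin{thm}\label{thm:nodal}
Let $\calV\subset S_d$ be a linear system containing a smooth form. Suppose that $\calV$ has a singular member whose singular points are all ordinary double points outside the base locus. If $\ell(d,n)\ge3$, then $\calV$ is not a Shimura family.
\end{thm}

This fails in level $2$, as the complete linear system of cubic fourfolds shows.

The idea is as follows. By Macaulay's theorem, a nonzero deformation of a smooth hypersurface moves every step of the Hodge filtration. In a Shimura family, homogeneity carries this property to every point of the compact dual, including the limit of a degeneration. The monodromy of a nodal degeneration, on the other hand, is visible only in the middle of the filtration. For a direct sum of forms the argument applies to several eigenspaces at once, and comparing eigenvalues bounds the degree. We then construct enough nodal members for abelian $G$.

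\begin{rmk}
We do not obtain a classification for all finite groups. For nonabelian groups, and for abelian groups whose order is not prime to $d-1$, we prove only the obstructions in Theorem \ref{thm:nodal} and Proposition \ref{prop:numerical}. Curves and surfaces are not classified here. The last six pairs in \eqref{eq:low} are settled only when the exponent of $G$ divides $d$ (Proposition \ref{prop:exponent}). The four ball uniformizations are known \cite{ACT,DM}, and forming sums of them follows the idea of \cite{VZ}. The new part of Theorem \ref{thm:main} is that nothing else occurs.
\end{rmk}

\section{Preliminary: Hypersurfaces and Periods}

\subsection{Periods for Hypersurfaces}

Let $f\in S_d$ be smooth, and let $H$ be the primitive middle cohomology of $Z(f)\subset\PP^{n+1}$ with complex coefficients. Let $\Omega$ be the contraction of $dx_1\wedge\dots\wedge dx_N$ with the Euler vector field. We use the following results; see \cite[Chapter 6]{Vo}.

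\begin{thm}[Griffiths, Carlson--Griffiths, Macaulay]\label{thm:GM}
\
\begin{enumerate}[(1)]
\item The space $F^{n+1-m}H$ consists of the residues of the forms $P\Omega/f^m$ with $\deg P=md-N$. This identifies $\Gr_F^{n+1-m}H$ with $R(f)_{md-N}$.
\item On each graded piece, the derivative of the period map in the direction $\xi\in S_d$ is a nonzero constant times multiplication by $\xi$.
\item We have $R(f)_k\ne0$ exactly when $0\le k\le N(d-2)$. If $0\ne\xi\in R(f)_d$ and $0\le k\le N(d-2)-d$, then $\xi R(f)_k\ne0$.
\end{enumerate}
\end{thm}

Part (3) holds for smooth forms in any number of variables.

\subsection{Shimura Families}

Let $\mathcal D$ be the period domain of $H$. A \emph{Hermitian subdomain} is an orbit $D=L\cdot F\subset\mathcal D$ of the following kind. The group $L$ is a connected semisimple group of isometries of $H_\RR$ without compact factors, and its Lie algebra $\mathfrak l$ is a real sub-Hodge structure of $\mathrm{End}(H)$ with types among $(-1,1),(0,0),(1,-1)$. We allow $L$ to be trivial.

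Such a $D$ is a bounded symmetric domain, closed in $\mathcal D$, with tangent space $\mathfrak l^{-1,1}$ at $F$. The spaces $\mathfrak l^{-1,1}$ and $\mathfrak l^{1,-1}$ generate $\mathfrak l_\CC$. The Zariski closure of $D$ in the flag variety of $H$ is its compact dual $\check D=L_\CC\cdot F$, a connected projective manifold. By homogeneity, $\check D$ satisfies Griffiths transversality everywhere. Thus a tangent vector at any $F'\in\check D$ induces maps $\Gr_{F'}^p\to\Gr_{F'}^{p-1}$.

\begin{defn}\label{def:shimura}
Let $\calV\subset S_d$ be a linear system containing a smooth form. It is a \emph{Shimura family} if the period map on the universal cover of its smooth locus takes values in a Hermitian subdomain $D$, and its image contains a nonempty open subset of $D$.
\end{defn}

By analytic continuation, it is enough to check this on a nonempty open subset of the smooth locus. We impose no arithmetic condition, so the definition includes every family whose period map dominates a Shimura variety. The monodromy group preserves $\check D$, since $\check D$ is the Zariski closure of the period image.

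\begin{lem}\label{lem:sub}
Suppose that $\ell(d,n)\ge1$ and that $\calV_G$ is a Shimura family.
\begin{enumerate}[(1)]
\item At every smooth $f\in\calV_G$, the period map identifies $R(f)_d^G$ with the tangent space of $D$. The group $L$ commutes with $G$.
\item Let $G'$ be a finite linear group containing $G$ as a normal subgroup and fixing a smooth form of degree $d$. Then $\calV_{G'}$ is a Shimura family.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Theorem \ref{thm:GM}, the image of the derivative is isomorphic to $R(f)_d^G$. The Koszul resolution shows that the character of $G$ on $R(f)_d$ does not depend on $f$. Hence the derivative has constant rank, which must be $\dim D$. It follows that $\mathfrak l^{-1,1}$ commutes with $G$. So does its complex conjugate, and therefore so does $\mathfrak l$.

(2) Take a smooth $f\in\calV_{G'}$, with period point $F$. The local period map of $\calV_G$ at $f$ is $G'$-equivariant. Hence $G'$ fixes $F$, normalizes $\mathfrak l$ and preserves $D$. The component through $F$ of the fixed locus $D^{G'}$ is a Hermitian subdomain, with Lie algebra generated by $(\mathfrak l^{-1,1})^{G'}$ and its conjugate. It contains the nearby periods of $\calV_{G'}$. By (1), its tangent space is $R(f)_d^{G'}$, so these periods fill an open subset of it.
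\end{proof}

\section{Monodromy of Nodal Degenerations}\label{sec:mono}

\subsection{The Setting}\label{sec:setting}

Write $\CC^N=V'\oplus V''$, with $s=\dim V'\ge2$ and $r=\dim V''\ge0$. Let $\rho$ act trivially on $V'$ and by $e^{2\pi i/d}$ on $V''$. In this section $\calV$ is a Shimura family of $\rho$-invariant forms. Each member is then a sum of a form on $V'$ and a form on $V''$. We assume that there is a smooth form $g$ on $V''$ with the following properties. If $r=0$, we take $g=0$ and $R(g)=\CC$.
\begin{enumerate}[(A)]
\item At some smooth member $f'+g$ of $\calV$, every tangent vector of $D$ is induced by an element of $R(f')_d$.
\item The system $\calV$ contains a pencil $u+th+g$, where $u$ and $h$ are forms on $V'$. The hypersurface $Z(u)\subset\PP(V')$ is singular, all its singular points are nodes, and $h$ vanishes at none of them.
\end{enumerate}
For $s=2$, a node means a double root.

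For $0\le k\le d-1$, let $l_k\in\{0,\dots,d-1\}$ be determined by $d\mid k+l_k+N$. Put
\[
m_k=\frac{k+l_k+N}{d},\qquad p_k=n+1-m_k,\qquad
\varepsilon_k=\frac{s-1}{2}-\frac{k+s}{d},\qquad \lambda_k=e^{2\pi i\varepsilon_k}.
\]
The numbers $\lambda_0,\dots,\lambda_{d-1}$ are distinct. Let $H_{(k)}$ be the eigenspace on which $\rho^*$ acts by $e^{2\pi i(l_k+r)/d}$. Since $R(f'+g)=R(f')\otimes R(g)$, Theorem \ref{thm:GM} gives
\begin{equation}\label{eq:graded}
\Gr_F^{p_k-j}H_{(k)}=\bigoplus_{a+b=j,\ a,b\ge0}R(f')_{k+ad}\otimes R(g)_{l_k+bd}.
\end{equation}
In particular $F^{p_k+1}H_{(k)}=0$. We call $k$ \emph{admissible} if
\[
k+d\le s(d-2)\qquad\text{and}\qquad l_k\le r(d-2).
\]
The second condition is automatic for $r\ge2$. It means $d\nmid k+s$ for $r=1$, and $d\mid k+s$ for $r=0$.

\begin{lem}\label{lem:steps}
Let $k$ be admissible, let $F\in\check D$, and let $0\ne\xi\in T_F\check D$. Then the induced map
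\[
\Gr_F^{p_k-j}H_{(k)}\longrightarrow\Gr_F^{p_k-j-1}H_{(k)}
\]
is nonzero for every $j\ge0$ with $k+(j+1)d\le s(d-2)$.
\end{lem}

\begin{proof}
At the point in (A), apply Theorem \ref{thm:GM}(3) to the summand $R(f')_{k+jd}\otimes R(g)_{l_k}$ of \eqref{eq:graded}. The tangent vectors at that point commute with $\rho$, and hence so does $L_\CC$. Since $L_\CC$ is transitive on $\check D$, the assertion holds everywhere.
\end{proof}

\subsection{The Local Monodromy}

Let $X_t=Z(u+th+g)$. Over a small disc the total space is smooth, and $X_t$ is smooth for $t\neq0$. The singular points of $X_0$ are the nodes of $Z(u)$ in $\PP(V')$.

Near such a point, divide the equation by $h$, rescale the coordinates on $V''$ by $h^{-1/d}$, and apply the Morse lemma to $u/h$. The family becomes
\begin{equation}\label{eq:local}
\varphi(y,z)+t=0,\qquad \varphi=y_1^2+\dots+y_{s-1}^2+g(z_1,\dots,z_r),
\end{equation}
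and $\rho$ acts by scaling $z$.

Let $\gamma$ be the monodromy around $t=0$, and let $F_\infty$ be the limit Hodge filtration. Let $H_\van$ be the direct sum of the $n$-th cohomology groups of the Milnor fibres. We recall three standard facts.
\begin{itemize}
\item The sequence $H^n(X_0)\to H^n(X_t)\to H_\van$ is exact and equivariant for monodromy and for $\rho$. It is a sequence of mixed Hodge structures when the middle term carries the limit structure \cite{St1}.
\item The image of the first map is the space of monodromy invariants. This is the local invariant cycle theorem \cite[6.2.9]{BBD}.
\item Let $P$ run through a homogeneous basis of $R(g)$. The forms $P(z)\,dy\,dz/d\varphi$ give a basis of the $n$-th cohomology of the Milnor fibre of $\varphi$. Put
\[
\alpha(P)=\frac{s-1}{2}+\frac{\deg P+r}{d}.
\]
With the appropriate orientation of the loop, the class of $P$ has monodromy eigenvalue $e^{2\pi i\alpha(P)}$. The subspace $F^{n+1-m}$ is spanned by the classes with $\alpha(P)\le m$. See \cite{St2} and \cite[\S13]{AGV}.
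\end{itemize}

\begin{lem}\label{lem:local}
\
\begin{enumerate}[(1)]
\item The eigenvalues of $\gamma$ on $H_{(k)}$ lie in $\{1,\lambda_k\}$.
\item If $r\le1$ and $\gamma$ has finite order, then $\gamma$ acts nontrivially on at most one of the spaces $\Gr_{F_\infty}^pH_{(k)}$.
\item Suppose that $k$ is admissible and $\varepsilon_k>0$. Then $\gamma$ fixes $F_\infty^{p_k}H_{(k)}$ pointwise. For small $t\ne0$, it does not fix $F_t^{p_k}H_{(k)}$ pointwise.
\end{enumerate}
\end{lem}

\begin{proof}
The space $H_{(k)}$ maps to the $\rho$-eigenspace of $H_\van$ spanned by the classes with $\deg P=l_k+bd$, $b\ge0$. For these classes
\[
\alpha(P)=m_k+\varepsilon_k+b.
\]
This proves (1). If $r\le1$, only $b=0$ can occur, and (2) follows because morphisms of mixed Hodge structures are strict.

If $\varepsilon_k>0$, then $F^{p_k}$ vanishes on this eigenspace of $H_\van$. Hence $F_\infty^{p_k}H_{(k)}$ comes from $H^n(X_0)$ and is fixed by $\gamma$.

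For the last assertion, choose a form $P'$ of degree $k$ on $V'$ that does not vanish at a given node. Choose also a form $P$ of degree $l_k$ on $V''$ that is nonzero in $R(g)$. The class
\[
\omega_t=\operatorname{Res}\frac{P'P\,\Omega}{(u+th+g)^{m_k}}
\]
lies in $F_t^{p_k}H_{(k)}$. In the coordinates \eqref{eq:local} it is the residue of $c(y)P(z)\,dy\,dz/(\varphi+t)^{m_k}$, where $c(0)\ne0$. Up to a nonzero constant, its restriction to the Milnor fibre is the $(m_k-1)$-st Gauss--Manin derivative of the class of $c(y)P(z)\,dy\,dz/d\varphi$.

By weighted homogeneity, the latter class is a convergent series in fractional powers of $t$ with flat coefficients. Its leading term is $At^{\alpha(P)-1}$ with $A\ne0$. Since $\alpha(P)>m_k$, the derivative is nonzero for small $t\neq 0$. So $\omega_t$ has nonzero image in $H_\van$. By the local invariant cycle theorem, it is not fixed by $\gamma$.
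\end{proof}

\subsection{The Obstruction}

\begin{prop}\label{prop:key}
Suppose that $\varepsilon_{k_0}>0$ for some admissible $k_0$. Then:
\begin{enumerate}[(1)]
\item at most two values of $k$ are admissible;
\item if $r\le1$ and $k$ is admissible, then $k+3d>s(d-2)$;
\item if $r\le1$, $k$ is admissible and $k+2d\le s(d-2)$, then $\lambda_k=-1$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: $\gamma$ has finite order and fixes $F_\infty\in\check D$.}
By Lemma \ref{lem:local}(1), $\gamma^{2d}$ is unipotent. Put $\calN=\frac1{2d}\log\gamma^{2d}$. The stabilizer of $\check D$ in $\GL(H)$ is an algebraic group containing $\gamma^{2d}$, so it contains $\exp(\tau\calN)$ for all $\tau\in\CC$. The filtration $F_\infty$ is a limit of translates of period points by such elements \cite{Sc}. Thus $F_\infty\in\check D$.

By Lemma \ref{lem:steps} with $j=0$, the map $F\mapsto F^{p_{k_0}}H_{(k_0)}$ from $\check D$ to a Grassmannian is an immersion. By Lemma \ref{lem:local}(3), it is constant on the curve $\tau\mapsto\exp(\tau\calN)F_\infty$. The curve is therefore constant, so $\calN$ preserves $F_\infty$.

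Now $\calN$ is a morphism of type $(-1,-1)$ of the limit mixed Hodge structure \cite{Sc}. In Deligne's splitting it sends $I^{p,q}\subset F_\infty^p$ into $I^{p-1,q-1}$, which meets $F_\infty^p$ only in zero. Hence $\calN=0$. It follows that $\gamma$ has finite order and fixes $F_\infty$.

\emph{Step 2: $\gamma$ acts nontrivially on $\check D$.}
Otherwise every $F\in\check D$ splits along the eigenspaces of $\gamma$. As $\check D$ is connected, the multiplicities of the eigenvalues on $F^{p_{k_0}}H_{(k_0)}$ do not depend on $F$. This contradicts Lemma \ref{lem:local}(3).

\emph{Step 3: comparison of eigenvalues.}
A nontrivial automorphism of finite order of a connected complex manifold acts nontrivially on the tangent space at each fixed point. Hence there is a nonzero $\xi\in T_{F_\infty}\check D$ with $\gamma\xi=\theta\xi$ and $\theta\ne1$. Whenever $\xi$ induces a nonzero map between two graded pieces, $\theta$ is an eigenvalue of $\gamma$ on the target divided by an eigenvalue on the source.

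Lemmas \ref{lem:steps} and \ref{lem:local}(1) now give $\lambda_k\in\{\theta,\theta^{-1}\}$ for every admissible $k$. Since the $\lambda_k$ are distinct, this proves (1).

Let $r\le1$. By Lemma \ref{lem:local}(2), all the nonzero maps in Lemma \ref{lem:steps} must start or end at the same graded piece of $H_{(k)}$. There are thus at most two of them, which proves (2). If there are two, the incoming map gives $\theta=\lambda_k$ and the outgoing map gives $\theta=\lambda_k^{-1}$. Since $\theta\ne1$, this proves (3).
\end{proof}

\begin{prop}\label{prop:numerical}
In the setting of \S\ref{sec:setting}, suppose that $n\ge3$ and $(s-1)(d-2)\ge4$. Then one of the following holds:
\begin{enumerate}[(1)]
\item $r=0$ and $\ell(d,n)\le2$;
\item $r=1$ and $(d,n)$ is $(3,4)$ or $(3,5)$.
\end{enumerate}
In particular, $(d,n)$ is in \eqref{eq:low}.
\end{prop}

\begin{proof}
Suppose that $r\ge2$. We have $s(d-2)-d=(s-1)(d-2)-2\ge2$, so $k=0,1,2$ are admissible. Moreover
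\[
\varepsilon_0=\frac{(s-1)(d-2)-2}{2d}>0 .
\]
This contradicts Proposition \ref{prop:key}(1).

Suppose that $r=1$, so that $s=n+1\ge4$. Let $k_0=0$ if $d\nmid s$, and let $k_0=1$ otherwise.

If $d\ge4$, then $2d-1\le s(d-2)$. Hence all $d-1\ge3$ values of $k$ with $d\nmid k+s$ are admissible. Also $\varepsilon_{k_0}\ge(s-3)/4>0$. This again contradicts Proposition \ref{prop:key}(1).

If $d=3$ and $s\ge7$, then $k_0$ is admissible, $k_0+6\le s$, and $\varepsilon_{k_0}=(s-3-2k_0)/6>0$. Since $3\nmid k_0+s$, we have $\lambda_{k_0}\ne-1$. This contradicts Proposition \ref{prop:key}(3). The remaining values $s=5,6$ give case (2).

Finally, suppose that $r=0$ and $\ell=\ell(d,n)\ge3$. For $k=d\lceil N/d\rceil-N$ we have
\[
\varepsilon_k=\frac{\ell-1}{2}>0,\qquad N(d-2)=2k+\ell d\ge k+3d .
\]
So $k$ is admissible, and this contradicts Proposition \ref{prop:key}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nodal}]
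Suppose that $\calV$ is a Shimura family, and take $r=0$. Condition (A) holds at any point where the period map is a submersion onto $D$. For (B), take $u$ to be the nodal member and $h$ a general member. Since $\ell(d,n)\ge3$ forces $N\ge5$, Proposition \ref{prop:numerical} applies and gives a contradiction.
\end{proof}

\section{Singular Hypersurfaces with Abelian Action}

In this section $G$ is abelian of order prime to $d-1$. We choose coordinates in which $G$ acts on each $x_i$ by a character $\chi_i$.

\subsection{A Normal Form}

The next two lemmas are of a familiar kind. Compare \cite{GL,Zh} for the normal form and \cite{Kr} for the monomial basis.

\begin{lem}\label{lem:W}
There is a permutation $\pi$ of $\{1,\dots,N\}$ such that all the monomials $M_i=x_i^{d-1}x_{\pi(i)}$ are $G$-invariant. It can be chosen so that the cycle through $i$ has the same length as the orbit of $\chi_i$ under $\chi\mapsto\chi^{1-d}$.
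\end{lem}

\begin{proof}
Let $n_\chi$ be the number of variables with character $\chi$, and let $f\in\calV_G$ be smooth. Set all variables with other characters equal to zero. The restriction of $\partial f/\partial x_j$ then vanishes unless $\chi_j=\chi^{1-d}$. These restrictions have no common zero outside the origin, so $n_{\chi^{1-d}}\ge n_\chi$.

The map $\chi\mapsto\chi^{1-d}$ permutes the characters of $G$, so equality holds throughout. Number the variables of each character, and let $\pi$ send the $a$-th variable of character $\chi$ to the $a$-th variable of character $\chi^{1-d}$.
\end{proof}

Put $W=\sum_iM_i$. For a union $I$ of cycles of $\pi$, put $W_I=\sum_{i\in I}M_i$. Call a monomial $x^a$ \emph{reduced} if $a_i\le d-2$ for all $i$. Let $I(a)$ be the union of the cycles that meet its support.

Since $d-1>1$, the exponent vectors of the $M_i$ form a basis of $\QQ^N$. Let $\mu(a)$ be the coordinate vector of $a$ in this basis. Thus
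\begin{equation}\label{eq:mu}
a_j=(d-1)\mu_j+\mu_{\pi^{-1}(j)},\qquad
\sum_{j\in C}\mu_j=\frac1d\sum_{j\in C}a_j\quad\text{for each cycle }C .
\end{equation}

\begin{lem}\label{lem:basis}
\
\begin{enumerate}[(1)]
\item The form $W_I$ is smooth in its variables, and the reduced monomials in these variables form a basis of $R(W_I)$.
\item If $x^a$ is reduced, then $\mu_j(a)\notin\ZZ$ for $j\in I(a)$, and $\mu_j(a)=0$ for $j\notin I(a)$.
\item Let $K_I$ be the finite group of diagonal transformations of the variables in $I$ that fix $W_I$. Then $R(W_I)_d^{K_I}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Jacobian relations are $x_i^{d-1}=-(d-1)x_{\pi(i)}^{d-2}x_{\pi^2(i)}$. Apply them repeatedly to a monomial. Either we reach a multiple of a reduced monomial, or some monomial recurs. In the second case it equals $(1-d)^b$ times itself for some $b\ge1$, so it is zero in the Jacobian ring. Hence the reduced monomials span, and $W_I$ is smooth. Their number is $(d-1)^{|I|}=\dim R(W_I)$.

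(2) The equations \eqref{eq:mu} decouple along the cycles, which gives the second assertion. Suppose that $\mu_j$ is an integer for one $j$ in a cycle $C$. Then it is an integer for all $j\in C$. Let $b=\max_{j\in C}|\mu_j|$, and assume that $b\ge1$.

If $\mu_j=-b$ for some $j\in C$, then $a_j\le-(d-2)b<0$, which is impossible. So all $\mu_j>-b$, and some $\mu_j$ equals $b$. For this index $a_j>(d-2)b\ge d-2$, which is also impossible. Therefore $b=0$, and $C$ does not meet the support of $a$.

(3) A monomial $x^a$ in these variables is $K_I$-invariant exactly when $\mu(a)$ is integral. Now apply (1) and (2).
\end{proof}

\subsection{Construction of Nodal Members}

Let $\calM$ be the set of exponents of the reduced $G$-invariant monomials of degree $d$. These monomials form a basis of $R(W)_d^G$. Make $\calM$ into a graph by joining $a$ and $a'$ when $I(a)\cap I(a')\ne\emptyset$.

\begin{prop}\label{prop:nodes}
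Let $\calM'\subset\calM$ be nonempty and connected, and put $I=\bigcup_{a\in\calM'}I(a)$. There is a $G$-invariant form $u$ of degree $d$ in the variables of $I$ such that $Z(u)$ is singular, and all its singular points are nodes with no zero coordinate.
\end{prop}

\begin{proof}
Let $s=|I|$. Let $\mathcal A$ be the span of the $M_j$ with $j\in I$ and the $x^a$ with $a\in\calM'$.

\emph{Step 1: one node.}
As in the Horn--Kapranov parametrization of the discriminant \cite[Chapter 9]{GKZ}, the forms
\[
\sum_{a\in\calM'}t_a\Bigl(x^a-\sum_{j\in I}\mu_j(a)M_j\Bigr)
\]
are singular at $(1,\dots,1)$. In the local coordinates $v_j=\log M_j$, the Hessian quadratic form at this point is $\sum t_aQ_a$, where
\[
Q_a(v)=\Bigl(\sum_j\mu_j(a)v_j\Bigr)^2-\sum_j\mu_j(a)v_j^2 .
\]
Since $\sum_j\mu_j(a)=1$, the constant vectors lie in the radical of every $Q_a$. They correspond to rescaling $x$. We need a combination $\sum t_aQ_a$ with no larger radical.

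We argue by induction, starting from the zero quadratic form and treating the elements of $\calM'$ one at a time. For the first element $a$, Lemma \ref{lem:basis}(2) gives $\mu_j(a)\neq0$ on $I(a)$. So the radical of $Q_a$ on $\CC^{I(a)}$ consists of the constants.

Suppose that $Q'$ is a combination of the forms already treated, that $J$ is the union of their sets $I(a)$, and that the radical of $Q'$ on $\CC^J$ consists of the constants. By connectedness, we may choose the next element $a$ so that $I(a)$ meets $J$. On $\CC^{J\cup I(a)}$ modulo constants, the radical of $Q'$ is represented by the vectors that vanish on $J$. The restriction of $Q_a$ to these vectors has determinant
\[
\pm\Bigl(1-\sum_{j\in I(a)\setminus J}\mu_j(a)\Bigr)\prod_{j\in I(a)\setminus J}\mu_j(a).
\]
The product is nonzero by Lemma \ref{lem:basis}(2). By \eqref{eq:mu}, the first factor is $\frac1d\sum_{j\in J}a_j$. This is positive, because $J$ contains a cycle meeting the support of $a$. Hence $Q'+tQ_a$ is nondegenerate modulo constants for small $t\ne0$. This completes the induction, and gives a member of $\mathcal A$ with a node at $[1:\dots:1]$.

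\emph{Step 2: the other singular points.}
Let $T\subset\PP^{s-1}$ be the open torus. The pairs $(u,x)\in\mathcal A\times T$ with $u$ singular at $x$ form a vector bundle over $T$. Its total space is irreducible of dimension $\dim\mathcal A-1$. By Step 1, the pairs for which $x$ is a node form a dense open subset, and on this subset the projection to $\mathcal A$ is an immersion.

The closure $\Delta$ of the image is therefore an irreducible hypersurface. For dimension reasons, all singular points in $T$ of a general $u\in\Delta$ are nodes. Differentiating $u(x)=0$ shows that the tangent hyperplane of $\Delta$ at such a $u$ is $\{h: h(x)=0\}$, where $x$ is one of these nodes. This hyperplane contains no monomial.

For a nonempty proper subset $J\subset I$, consider the forms in $\mathcal A$ that are singular at some point with support $J$. Let $\Delta_J$ be the closure of this set. It is a proper subvariety, since $W_I$ is smooth. Choose $j\in I\setminus J$. The monomial $M_j$ vanishes to order at least two at points with support $J$. So $\Delta_J$, and each of its components, is stable under translation by $\CC M_j$.

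If $\Delta$ were contained in $\Delta_J$, it would be a component of $\Delta_J$. Then $M_j$ would be tangent to $\Delta$, a contradiction. Thus a general $u\in\Delta$ has no singular point outside $T$.
\end{proof}

\section{Classification of the Shimura Families}\label{sec:proof}

In this section we prove Theorems \ref{thm:main} and \ref{thm:degree}.

\subsection{Necessity}

\begin{lem}\label{lem:apply}
Let $n\ge3$, and let $G$ be abelian of order prime to $d-1$. Suppose that $\calV_G$ is a Shimura family. Let $\calM'$ and $I$ be as in Proposition \ref{prop:nodes}. Then there is a Shimura family satisfying the assumptions of \S\ref{sec:setting} with $s=|I|$.
\end{lem}

\begin{proof}
Let $V'$ and $V''$ be the coordinate subspaces indexed by $I$ and by its complement $I^c$. Put $g=W_{I^c}$ and $G'=G\cdot K_{I^c}$. The group $G'$ is abelian, fixes $W$ and contains $\rho$. By Lemma \ref{lem:sub}(2), $\calV_{G'}$ is a Shimura family.

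Invariance under $\rho$ and Lemma \ref{lem:basis}(3) give $R(W)_d^{G'}\subset R(W_I)_d$. So (A) holds at $W$, by Lemma \ref{lem:sub}(1). For (B), take $u$ from Proposition \ref{prop:nodes}, and take $h=M_j$ for any $j\in I$.
\end{proof}

Now assume the hypotheses of Theorem \ref{thm:main}, and suppose that $\calV_G$ is a Shimura family. The connected components of $\calM$ give pairwise disjoint sets of variables $I_1,\dots,I_e$. Let $I_0$ be the set of remaining variables, and put $s_i=|I_i|$.

For $i\ge1$ there is a reduced monomial of degree $d$ in the variables of $I_i$, so $s_i(d-2)\ge d$. Together with Lemma \ref{lem:apply} and Proposition \ref{prop:numerical}, this gives
\begin{equation}\label{eq:small}
2\le(s_i-1)(d-2)\le3 .
\end{equation}
The solutions are $(d,s_i)=(3,3),(3,4),(4,2),(5,2)$.

Let $C(G)$ be the centralizer of $G$ in $\GL(N,\CC)$, and consider the map
\[
C(G)\times\CC^{\calM}\longrightarrow\calV_G,\qquad (A,t)\longmapsto A\cdot\Bigl(W+\sum_{a\in\calM}t_ax^a\Bigr).
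\]
The image of its derivative at $(1,0)$ contains the invariant part of the Jacobian ideal of $W$ in degree $d$. It also contains representatives of a basis of $R(W)_d^G$. So the map is dominant. Each form in parentheses is the sum of $f_0=W_{I_0}$ and invariant forms in the variables of $I_1,\dots,I_e$. This proves necessity.

\subsection{Sufficiency}

For a smooth form $f$ of degree $d$ in $s$ variables, let $\mathsf H(f)$ be the reduced cohomology of $\{f=1\}$ in degree $s-1$. It carries an action of $\mu_d$. The invariant part is the primitive cohomology of $Z(f)$, up to a Tate twist. The other eigenspaces are those of the primitive cohomology of $Z(f-y^d)$.

Each eigenspace is thus a polarized complex Hodge structure. Its graded pieces are the $R(f)_k$ with $k$ in one residue class modulo $d$. The Sebastiani--Thom isomorphism
\begin{equation}\label{eq:ST}
\mathsf H(f_0+\dots+f_e)\cong\mathsf H(f_0)\otimes\dots\otimes\mathsf H(f_e)
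\end{equation}
is flat, real and $\mu_d$-equivariant. It respects the Seifert forms up to sign. It also respects the Hodge filtrations, when these are indexed by the degree $k$; see \cite{AGV,SS}. We omit the first factor if $V_0=0$.

In the four cases of Theorem \ref{thm:main}, the top degree of $R(f_i)$ is $d$ or $d+1$. Hence only the eigenspace with pieces $R(f_i)_0,R(f_i)_d$ and its complex conjugate have more than one graded piece. The two coincide in cases (1) and (3).

Within this eigenspace, only the $G$-isotypic component containing $R(f_i)_0$ can have two graded pieces. Its Hodge numbers are $(1,b_i)$, where $b_i=\dim R(f_i)_d^G$. Its period domain is the ball $\mathbb B^{b_i}$. The period map to this ball is a submersion, because its derivative is the isomorphism
\[
R(f_i)_d^G\longrightarrow\mathrm{Hom}\bigl(R(f_i)_0,R(f_i)_d^G\bigr).
\]

Let $L_i=\mathrm{SU}(1,b_i)$ act on this component and its conjugate, and trivially on the other components. In the self-conjugate case with $b_i=1$, this is the group $\mathrm{SL}(2,\RR)$. The action preserves the real structure, the $\mu_d$-action and the polarizations. It therefore preserves the Seifert form.

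By \eqref{eq:ST}, the group $L=\prod_iL_i$ acts by real isometries on the primitive cohomology of $Z(f_0+\dots+f_e)$. Its Lie algebra has types among $(-1,1),(0,0),(1,-1)$. As $f_1,\dots,f_e$ vary, the periods fill an open subset of the orbit $\prod_i\mathbb B^{b_i}$. A general member of $\calV_G$ is equivalent to such a sum, so $\calV_G$ is a Shimura family. Finally, $\dim R(f_i)_d$ equals $1,4,1,2$ in the four cases. This completes the proof of Theorem \ref{thm:main}. \qed

\begin{proof}[Proof of Theorem \ref{thm:degree}]
If $d\ge6$, then Theorem \ref{thm:main} applies and forces $e=0$, so the family has no moduli.

For $d=3,4,5$, put $s=3,2,2$ respectively. Let $G=\mu_d^{N-s}$ act diagonally on the last $N-s$ variables. The smooth members of $\calV_G$ are equivalent to the forms $f_1(x_1,\dots,x_s)+x_{s+1}^d+\dots+x_N^d$, and they have positive-dimensional moduli. The proof of sufficiency did not use the restriction on $(d,n)$, so these are Shimura families.
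\end{proof}

\section{More Geometric Consequences}

\subsection{Analogues of the Order-$7$ Family}

The order-$7$ automorphism in \cite{HLWZ} has no nonzero fixed vector. Outside \eqref{eq:low}, an automorphism of this kind never gives a Shimura family with moduli.

\begin{prop}
Let $(d,n)$ and $G$ be as in Theorem \ref{thm:main}. Suppose that $G$ contains an element of order prime to $d$ that does not have $1$ as an eigenvalue. If $\calV_G$ has positive-dimensional moduli, then it is not a Shimura family.
\end{prop}

\begin{proof}
Otherwise there is an $a\in\calM$, and $|I(a)|$ is bounded by \eqref{eq:small}. We claim that $I(a)$ consists of fixed points of $\pi$. The corresponding characters satisfy $\chi^d=1$. They are therefore trivial on elements of order prime to $d$, which is a contradiction.

To prove the claim, recall that cycle lengths were chosen to equal orbit lengths of characters. For $d=4$ or $5$, consider a $2$-cycle with characters $\chi,\chi^{1-d}$. Then $\chi^{d(d-2)}=1$. Invariance of $x^2y^2$ for $d=4$, or of $x^2y^3$ or $x^3y^2$ for $d=5$, gives $\chi^d=1$. So the orbit has length one, which is absurd.

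For $d=3$ there are no $2$-cycles. The characters in a $3$-cycle are $\chi,\chi^7,\chi^4$, with $\chi$ of order $9$. Their product is nontrivial. The product of any two has order $9$, so it cannot be cancelled by the character of a fixed point of $\pi$. In a $4$-cycle, each character has nontrivial $5$-part, and the product of all four has trivial $5$-part. So no product of three of them is trivial.
\end{proof}

For example, consider the cubic sevenfolds
\[
\sum_{i\in\ZZ/9}x_i^2x_{i+1}+ax_1x_4x_7+bx_2x_5x_8+cx_3x_6x_9 .
\]
They are invariant under the automorphism of order $19$ with weights $(-2)^i$. The family of invariants of this automorphism is not a Shimura family.

\subsection{Groups of Exponent Dividing $d$}

For diagonal symmetries of the Fermat hypersurface, only two of the eight pairs need to be excluded.

\begin{prop}\label{prop:exponent}
Let $G$ be abelian of exponent dividing $d$. Then the conclusion of Theorem \ref{thm:main} holds for all $n\ge3$ with $(d,n)\ne(3,3),(3,4)$.
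\end{prop}

\begin{proof}
Here $\pi$ is the identity, and $I(a)$ is the support of $a$. It is enough to prove \eqref{eq:small} for the last six pairs in \eqref{eq:low}. Suppose that it fails for some component of $\calM$.

Let $d=3$. The supports are triples, and the component involves at least five variables. If two of its triples share exactly one variable, their union has five elements. Otherwise, adding adjacent triples one at a time introduces at most one new variable at each step. In either case some connected subset of $\calM$ involves exactly $s=5$ variables. Since $N\ge7$, we have $r\ge2$.

Let $d=4$ or $5$. Either one support has at least three elements, or two distinct supports of size two meet. So some connected subset of $\calM$ involves $s$ variables with $3\le s\le d$. Since $N>d$ for the pairs in question, we have $r\ge1$.

In all cases $(s-1)(d-2)\ge4$, and Lemma \ref{lem:apply} contradicts Proposition \ref{prop:numerical}.
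\end{proof}

\end{document}
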